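\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\w}{\widehat}
\newcommand{\p}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\title{The Casson--Lin invariant of links in homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin proved that a signed count of the trace-free $SU(2)$ representations of a knot group is half the signature of the knot. B\'enard and Conway defined such a count for links in $S^3$, with arbitrary meridional traces, and it has been computed for two-component links with non-zero linking number. We define the count for links with any number of components in any integral homology sphere, and we compute it wherever it is defined: it is a multiple of the Casson invariant plus a symmetrized multivariable signature. We also show that an abelian representation at which the multivariable signature jumps is a limit of irreducible ones, provided no meridian is trace-free.
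\end{abstract}

\maketitle

\section{Introduction}
Signed counts of $SU(2)$ representations in dimension three have a way of turning into classical invariants. Casson's count for homology spheres \cite{AM} obeys a surgery formula involving the Alexander polynomial. Lin \cite{Lin} counted the irreducible representations of a knot group with trace-free meridians and found half the signature. Heusener and Kroll \cite{HK} allowed other traces, and Herald \cite{Herald} used gauge theory to treat knots in homology spheres, where the count combines the Casson invariant with the Levine--Tristram signature.

The group of a link has several abelian representations with given meridional traces, and they interfere with the count. Harper and Saveliev \cite{HS} avoided them by passing to projective representations of two-component links, and obtained the linking number. They proposed extending the theory to more components and to homology spheres. The projective theory was continued in \cite{HS2} and \cite{BH}.

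The count of ordinary representations was defined for all links in $S^3$ by B\'enard and Conway \cite{BC}. For two-component links with linking number one, they expressed it through the multivariable signature of Cimasoni and Florens \cite{CF}. Liu and Saveliev \cite{LS} extended this to two-component links with non-zero linking number. In the trace-free case, Daemi and Scaduto \cite{DS} related an instanton version of the count to the Murasugi signature. As far as we know, the count with general traces has remained unknown for linking number zero, for three or more components, and for links in homology spheres other than $S^3$.

This paper settles all of these cases. Let $L=K_1\cup\dots\cup K_m$, $m\ge1$, be an oriented link in an oriented integral homology sphere $Y$, with meridians $\mu_j$, Alexander polynomial $\Delta_L$ and multivariable signature $\sigma_L$. For $\alpha\in(0,\pi)^m$ and $\ep\in\{\pm1\}^m$, put
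\[
\omega^\ep=(e^{2i\ep_1\alpha_1},\dots,e^{2i\ep_m\alpha_m}),\qquad \E=\{\,\ep\in\{\pm1\}^m\;|\;\ep_1=1\,\}.
\]
Call $\alpha$ \emph{admissible} if $\Delta_L(\omega^\ep)\ne0$ for all $\ep\in\E$. For such $\alpha$ we use a bridge splitting to define a signed count $h(Y,L,\alpha)$ of the conjugacy classes of irreducible representations $\rho:\pi_1(Y-L)\to SU(2)$ with $\operatorname{tr}\rho(\mu_j)=2\cos\alpha_j$. When $Y=S^3$, it is the invariant of \cite{BC}, up to one overall sign convention. Our results are the following.

\begin{theorem1}
The integer $h(Y,L,\alpha)$ does not depend on the bridge splitting, and it is a locally constant function of admissible $\alpha$.
\end{theorem1}

\begin{theorem2}
For every link $L$ of $m$ components in a homology sphere $Y$ and every admissible $\alpha$,
\[
h(Y,L,\alpha)\;=\;2^{m+1}\lambda(Y)\;+\;\frac12\,\sum_{\ep\in\E}\,\sigma_L(\omega^\ep),
\]
where $\lambda$ is the Casson invariant.
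\end{theorem2}

In particular, an irreducible representation with the prescribed traces exists whenever the right hand side is non-zero. The terms of the sum may cancel, but each of them has a meaning of its own.

\begin{theorem3}
Let $\rho$ be an abelian representation of $\pi_1(Y-L)$ with $\rho(\mu_j)=e^{i\theta_j}$, and suppose that no coordinate of $\omega=(e^{2i\theta_1},\dots,e^{2i\theta_m})$ equals $\pm1$. If every neighborhood of $\omega$ contains two points at which $\Delta_L$ is non-zero and $\sigma_L$ takes different values, then $\rho$ is a limit of irreducible $SU(2)$ representations.
\end{theorem3}

For knots this is due to Frohman and Klassen \cite{FK} in the case of a simple root, and to Herald \cite{Herald2} and Heusener and Kroll \cite{HK} in general. A result of this kind for two-component links with linking number one is in \cite{BC}.

The plan of comparing $h$ with the signature one crossing at a time, with the Conway function as a go-between, comes from \cite{Lin} and \cite{BC}. We replace their computation in the pillowcase by an isotopy. For generic $\alpha$, a crossing change acts on the representation variety as the time-one map of one of Goldman's twist flows \cite{Goldman}. The count can then change only at the abelian representations, where the flow rotates a single complex line. This applies equally to a crossing of two different components and to a self-crossing. We pass from $S^3$ to $Y$ by means of Casson's difference cycle, which survives when the meridional angles are shrunk to zero.

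We do not define $h$ for non-admissible $\alpha$, so nothing is claimed about links with $\Delta_L=0$. Nor do we identify $h$ with the Euler characteristic of a Floer homology, although \cite{Herald} and \cite{DS} suggest that this can be done.

Our conventions are that the right-handed trefoil has signature $-2$, and that $(-1)$-surgery on the left-handed trefoil has $\lambda=-1$.


\section{Bridge splittings and representations}

\subsection{Bridge splittings}
A \emph{bridge splitting} of $(Y,L)$ is a Heegaard splitting $Y=U_0\cup_SU_1$ in which $L$ meets each handlebody in a boundary parallel system of arcs. We write $g$ for the genus of $S$ and $n$ for the number of arcs on either side, and we orient $S$ as the boundary of $U_0$. Any two bridge splittings become isotopic after finitely many stabilizations of two kinds: adding a trivial handle, and adding a trivial bridge \cite{Hayashi, Zupan}.

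\begin{lemma}\label{L:surface}
Let $F\subset Y$ be a compact connected oriented surface, transverse to $L$, whose boundary is non-empty and disjoint from $L$. Then $F$ lies in the surface $S$ of some bridge splitting.
\end{lemma}

\begin{proof}
Thicken $F=F\times\{1\}$ to a handlebody $F\times[0,1]$ meeting $L$ in vertical arcs. On its complement choose a Morse function which is minimal on the boundary and restricts to a Morse function on $L$. Arrange that the critical points of index at most one and the minima of $L$ lie below all the other critical points, and let $S$ be a level in between. The region $U_0$ below $S$ is obtained from $F\times[0,1]$ by adding $1$-handles and balls, some of the balls containing an unknotted arc of $L$. The feet of the $1$-handles can be slid off $F\times\{1\}$.
\end{proof}

\subsection{$SU(2)$ representations}
We regard $SU(2)$ as the group of unit quaternions. Remove from $S-L$ an open disk, and put the base point on its boundary. The resulting surface $S^\sharp$ has a free fundamental group. Let $R^\sharp$ be the space of representations $\pi_1(S^\sharp)\to SU(2)$ which send a loop around each puncture of $K_j$ to a conjugate of $e^{i\alpha_j}$. Then
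\[
R^\sharp\;\cong\;SU(2)^{2g}\times(S^2)^{2n}.
\]
Evaluation on the boundary of the disk is an equivariant map $\p:R^\sharp\to SU(2)$. The representations which extend over $U_k-L$ form a submanifold
\[
R_k\;\cong\;SU(2)^g\times(S^2)^n,\qquad k=0,1,
\]
contained in $\p^{-1}(1)$. The intersection $R_0\cap R_1$ is the space of representations of $\pi_1(Y-L)$ with the prescribed traces.

At a point of $\p^{-1}(1)$, the image of $d\p$ is the orthogonal complement of the Lie algebra of the stabilizer; see for instance \cite{GHJW}. Therefore the conjugacy classes of irreducible representations in $\p^{-1}(1)$ form a manifold $\w R$ of dimension $6g+4n-6$. Those in $R_k$ form a closed submanifold $\w R_k$ of half that dimension.

\subsection{Abelian representations}\label{S:abelian}
Up to conjugation, the reducible points of $R_0\cap R_1$ are the representations
\[
\rho_\ep(\mu_j)=e^{i\ep_j\alpha_j},\qquad\ep\in\E.
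\]
Fix one of them, $\rho=\rho_\ep$, and write $\omega=\omega^\ep$. Its stabilizer is the circle $T$ of unit complex numbers. Every $T$-invariant tangent space at $\rho$ splits into a \emph{real part}, fixed by $T$, and a \emph{complex part}, on which $e^{it}$ acts as multiplication by $e^{2it}$. The real parts of $T_\rho R^\sharp$ and $T_\rho R_k$ are $H^1(S;\R)$ and $H^1(U_k;\R)$.

Near $\rho$, the set $M=\p^{-1}(T)$ is a submanifold of codimension two. On it $\p=e^{iq}$, for a $T$-invariant real function $q$ with a critical point at $\rho$. The complex parts of $T_\rho M$ and $T_\rho R_k$, divided by the tangent space to the orbit of $\rho$, are
\[
V=H^1(S-L;\C_\omega)\qquad\text{and}\qquad\Lambda_k=H^1(U_k-L;\C_\omega).
\]
Their dimensions are $2g+2n-2$ and $g+n-1$. The quadratic term of $q$ is a Hermitian form $\langle v,v\rangle$ on $V$, which we take to be linear in the first variable. It is a non-zero multiple of the cup product pairing \cite{GHJW}, and it is non-degenerate because no $\omega_j$ equals one. Since $q$ vanishes on $R_k$, the subspaces $\Lambda_k$ are Lagrangian. By the Mayer--Vietoris sequence, $\Lambda_0\cap\Lambda_1=H^1(Y-L;\C_\omega)$, and this group vanishes exactly when $\Delta_L(\omega)\ne0$.

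Choose a $T$-equivariant chart on $M$ in which $R_0$ is a linear subspace, and let $p$ be the projection onto $T_\rho M/T_\rho R_0$. Let $R_1'\subset R_1$ be a $T$-invariant slice to the orbit of $\rho$. The conjugacy classes in $R_0\cap R_1$ near $\rho$ are then the $T$-orbits of zeros of
\begin{equation}\label{E:Phi}
\Phi=p\,|_{R_1'}:\;R_1'\longrightarrow T_\rho M/T_\rho R_0.
\end{equation}
On real parts, $d\Phi_\rho$ is the map $H^1(U_1;\R)\to H^1(S;\R)/H^1(U_0;\R)$, which is an isomorphism because $Y$ is a homology sphere. On complex parts it is the map $\Lambda_1\to V/\Lambda_0$.


\section{Definition of $h(Y,L,\alpha)$}

\subsection{The definition}

\begin{lemma}\label{L:compact}
If $\alpha$ is admissible then $\w R_0\cap\w R_1$ is compact. The same is true of the union of these intersections over any compact smooth family of deformations of the data along which the reducible intersection points remain the $\rho_\ep$ and $\Lambda_0\cap\Lambda_1=0$ at each of them.
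\end{lemma}

\begin{proof}
The map \eqref{E:Phi} is a local diffeomorphism at $\rho_\ep$, uniformly in the parameter. Hence the orbits of the $\rho_\ep$ are uniformly isolated in the compact set $R_0\cap R_1$.
\end{proof}

For admissible $\alpha$, we can therefore define
\[
h(Y,L,\alpha)=\langle\,\w R_0,\w R_1\,\rangle_{\w R}
\]
as the algebraic intersection number after a compactly supported perturbation.

\subsection{Orientations}\label{S:orient}
Consider the map $d:TR_0\oplus TR_1\to TR^\sharp$ given at a point of $R_0\cap R_1$ by $d(v_0,v_1)=v_1-v_0$. At $\rho_\ep$ it restricts to an isomorphism of real parts. Orient $R_0\times R_1$ and $R^\sharp$ so that this isomorphism is positive when the complex parts carry their complex orientations. Changing $\ep_j$ reverses the complex orientation on an even number of spheres in each of the two manifolds, so the rule does not depend on $\ep$.

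At a transverse point of $\w R_0\cap\w R_1$, the kernel of $d$ is identified with $\su(2)$ by the conjugation action, and its cokernel is identified with $\su(2)$ by $d\p$. Map the first copy of $\su(2)$ to the second by $\kappa\cdot\mathrm{id}$, where $\kappa=\pm1$. This completes $d$ to an isomorphism, and the point is counted with the sign of that isomorphism. Up to a factor depending only on $\kappa$ and the parity of $g$, these are the signs obtained by orienting $\w R$, $\w R_0$ and $\w R_1$ by the base--fiber rule. Thus they also define $h$ in the non-transverse case. Reversing $\kappa$ reverses $h$. We will fix $\kappa$ once and for all in Proposition \ref{P:crossing}.

\begin{example}
The closure of an $n$-string braid has a bridge splitting of genus zero. Here $R^\sharp=(S^2)^n\times(S^2)^n$,
\[
\p(X,X')=X_1\cdots X_n\,(X_1'\cdots X_n')^{-1},
\]
and $R_0$ and $R_1$ are the diagonal and the graph of the braid. Our orientation rule agrees with the product orientations. So $h$ is the invariant of \cite{Lin}, \cite{HK} and \cite{BC}, up to a sign which is the same for all braids.
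\end{example}

\begin{example}
The definition makes sense when $L$ is empty, with the trivial representation in place of the $\rho_\ep$. It is then Casson's definition \cite{AM}, so that
\begin{equation}\label{E:casson}
h(Y,\varnothing)=2\kappa_0\,\lambda(Y)
\end{equation}
for a sign $\kappa_0$. This sign is independent of $g$, because both sides are invariant under stabilization; for the left hand side, see the next section.
\end{example}


\section{The link invariant $h$}\label{S:inv}
This section contains the proof of Theorem 1.

\subsection{Independence of the splitting}
The manifolds $\w R$ and $\w R_k$ do not depend on the position of the removed disk, and their orientations depend on it continuously. It remains to consider the two stabilizations. The argument is that of Casson and Lin.

Suppose we are given a triple $(\w R',\w R_0',\w R_1')$ and an embedding $\w R\subset\w R'$ such that $\w R_k'\cap\w R=\w R_k$ and $\w R_0'\cap\w R_1'=\w R_0\cap\w R_1$. Suppose also that, along this last set, the normal bundle of $\w R$ is the direct sum of the normal bundles of $\w R_0\subset\w R_0'$ and $\w R_1\subset\w R_1'$. The normal directions can then be eliminated from the equations of $\w R_0'\cap\w R_1'$ by the implicit function theorem. The two intersection numbers are therefore equal if the direct sum decomposition respects orientations.

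Adding a handle adds two variables $A,B\in SU(2)$ and multiplies $\p$ by their commutator. One of the new submanifolds has $A$ free and $B=1$, the other has $A=1$ and $B$ free. The old triple sits inside the new one as $A=B=1$, with normal bundle $\su(2)\oplus\su(2)$.

Adding a bridge replaces the variable $X$ at a puncture by three variables $X_1,X_2,X_3$, whose product takes the place of $X$ in $\p$. The new $R_0$ has $X_1X_2=1$ and $X_3=X$, and the new $R_1$ has $X_1=X$ and $X_2X_3=1$, with $X_2$ free in both. The old triple sits inside the new one as $X_1=X_2^{-1}=X_3$, with normal bundle $T_XS^2\oplus T_XS^2$.

In both cases the conditions above hold. The decomposition of the normal bundle is constant in the first case, and depends only on $X\in S^2$ in the second. It can therefore be checked at $\rho_\ep$ that it respects orientations, and there this follows from the rule of Section \ref{S:orient}.

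\subsection{Dependence on $\alpha$}
The triples $(\w R,\w R_0,\w R_1)$ vary smoothly with $\alpha$, so Lemma \ref{L:compact} shows that $h$ is locally constant on the open set of admissible $\alpha$. This proves Theorem 1.

We record a symmetry. Multiply all representations by the character $\pi_1(Y-L)\to\{\pm1\}$ which is non-trivial only on $\mu_j$. This identifies the oriented triple for $\alpha$ with the one in which $\alpha_j$ is replaced by $\pi-\alpha_j$. Hence $h$ is unchanged by this replacement. So is the sum in Theorem 2, since $\sigma_L(\bar\omega)=\sigma_L(\omega)$.


\section{The invariant $h$ as the signature}
We will first prove Theorem 2 for links in $S^3$, by showing that its two sides change in the same way under a crossing change. We will then show that they change in the same way under certain surgeries which turn $Y$ into $S^3$. Throughout, $[r<0]$ stands for $1$ if $r<0$ and for $0$ otherwise.

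\subsection{The multivariable signature}
A \emph{C-complex} for $L$ is a union $\Sigma$ of Seifert surfaces $\Sigma_j$ for the $K_j$ which meet only in clasps. We take $\Sigma$ connected. For $\eta\in\{\pm1\}^m$, let $x^\eta$ be a cycle $x\subset\Sigma$ pushed off each $\Sigma_j$ to the side $\eta_j$, and let $A^\eta(x,y)=\lk(x^\eta,y)$. By definition \cite{CF}, $\sigma_L(\omega)$ is the signature of the Hermitian matrix
\[
H(\omega)=\sum_\eta\;\prod_j\,(1-\bar\omega_j^{\eta_j})\;A^\eta.
\]
It is locally constant where $\Delta_L\ne0$. When $Y\ne S^3$, the proofs below apply to the signature computed from any C-complex.

For links in $S^3$, we need the following properties of the Conway potential function $\nabla_L(t_1,\dots,t_m)$; see \cite{Hartley}, \cite{Turaev} and \cite{Cim}.

\smallskip
(a) If $|t_j|=1$ and $\omega_j=t_j^2\ne1$ for all $j$, then $\nabla_L(t)\in i^m\R$, and $|\nabla_L(t)|$ is the absolute value of the Reidemeister torsion of $S^3-L$ with coefficients $\C_\omega$. It vanishes exactly when $\Delta_L(\omega)=0$.

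(b) Let $L_k$ be obtained from $L$ by $k$ full twists on two parallel strands belonging to $K_a$ and $K_b$, possibly with $a=b$. Then
\[
\nabla_{L_{k+1}}+\nabla_{L_{k-1}}=(t_at_b+t_a^{-1}t_b^{-1})\,\nabla_{L_k}.
\]

(c) If $m\ge2$ then $\nabla_L(t_1,\dots,t_{m-1},1)=(u-u^{-1})\,\nabla_{L-K_m}(t_1,\dots,t_{m-1})$, where $u=\prod_{j<m}t_j^{\lk(K_j,K_m)}$.

(d) Let $\beta=b_1(\Sigma)$, let $\chi_j$ be the Euler characteristic of $\bigcup_{l\ne j}\Sigma_l$, and let $\sgn\Sigma$ be the product of the signs of the clasps. Then
\[
\nabla_L(t)=(-1)^{(m+1)\beta}\,\sgn\Sigma\,\cdot\,\det H(t_1^2,\dots,t_m^2)\,\prod_j\,(t_j-t_j^{-1})^{\chi_j-\beta-1}.
\]

\smallskip
Let $L_-$ and $L_+$ differ at one crossing of $K_a$ with $K_b$, which is positive in $L_+$. If $\alpha$ is admissible for both links, define non-zero real numbers
\[
r_\ep=\nabla_{L_+}(t)\,/\,\nabla_{L_-}(t),\qquad t_j=e^{i\ep_j\alpha_j}.
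\]
The next lemma is a form of the local relations of \cite[Section 5]{CF}.

\begin{lemma}\label{L:sig}
We have
\[
\sigma_{L_+}(\omega^\ep)-\sigma_{L_-}(\omega^\ep)=-2\,\ep_a\ep_b\,[r_\ep<0]+c_\ep,
\]
where $c_\ep=0$ if $a=b$ and $c_\ep=\ep_a\ep_b$ if $a\ne b$.
\end{lemma}

\begin{proof}
As in \cite{CF}, choose C-complexes for $L_\pm$ which differ only near the crossing, with matrices $H_\pm$.

If $a=b$, they differ by a full twist in a band, and $H_+$ is obtained from $H_-$ by subtracting a positive number from one diagonal entry. The signature drops by two if the determinant changes sign, and is unchanged otherwise. By (d), the ratio of the determinants is $r_\ep$.

If $a\ne b$, the C-complex of $L_+$ has one more positive clasp, and $H_+$ is obtained from $H_-$ by adding a row and a column. The signature then changes by the sign of $\det H_+/\det H_-$. The clasp raises $\beta$ by one and lowers $\chi_j$ by one for $j\ne a,b$. Since $t_j-t_j^{-1}=2i\ep_j\sin\alpha_j$, formula (d) shows that this sign is $\ep_a\ep_b\sgn r_\ep$.
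\end{proof}

\subsection{The twist flow}\label{S:flow}
Let $F\subset S^\sharp$ be a subsurface, possibly punctured, with one boundary circle. Choose free generators of $\pi_1(S^\sharp)$, the first few of which generate $\pi_1(F)$, so that $\p$ is the holonomy $C$ around $\p F$ times a word in the remaining generators. A Dehn twist along $\p F$ acts on $R^\sharp$ by the diffeomorphism $\tau$ which conjugates the generators of $\pi_1(F)$ by $C$ and fixes the others. Its handedness is determined by the orientation of $S$. Regluing the handlebodies by the $k$-th power of this twist replaces $R_1$ by $\tau^kR_1$.

A crossing change is a full twist on two parallel strands. By Lemma \ref{L:surface}, we may take for $F$ a disk which meets $K_a$ and $K_b$ in one point each, with the same sign. Write $L_k$ for the link corresponding to $\tau^kR_1$, so that $L_0$ and $L_1$ are $L_-$ and $L_+$ in some order. The order is the same for all crossings.

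Until the end of Section \ref{S:change}, we assume that $Y=S^3$, that $\alpha$ is admissible for $L_0$ and $L_1$, and that
\begin{equation}\label{E:generic}
\alpha\in(0,\pi/2)^m,\qquad\alpha_a+\alpha_b\ne\pi/2,\qquad\alpha_a\ne\alpha_b\;\text{ if }\;a\ne b.
\end{equation}
The holonomy $C=X_1X_2$ is a product of conjugates of $e^{i\alpha_a}$ and $e^{i\alpha_b}$, so it never equals $-1$. We can thus define $\tau^s$ for all real $s$, conjugating by $C^s=\exp(s\log C)$ instead of $C$. This is a smooth equivariant flow on $R^\sharp$. It preserves $\p$ and fixes every reducible representation.

At $\rho=\rho_\ep$ we have $X_1=e^{i\theta_1}$ and $X_2=e^{i\theta_2}$, where $(\theta_1,\theta_2)=\pm(\ep_a\alpha_a,\ep_b\alpha_b)$. Put $\theta=\theta_1+\theta_2$. By \eqref{E:generic}, $0<|\theta|<\pi$ and $\cos\theta\ne0$.

\begin{lemma}\label{L:linear}
There is a complex line $\ell\subset V$ such that $V=\ell\oplus\ell^\perp$, and $d\tau^s$ acts as $e^{2is\theta}$ on $\ell$ and as the identity on $\ell^\perp$. On $\ell$, the form $\theta\,\langle v,v\rangle$ has sign $-\ep_a\ep_b$.
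\end{lemma}

\begin{proof}
The variations of $(X_1,X_2)$ form a complex plane. Because $C$ is not central, this plane is the sum of two lines: the simultaneous conjugations, and $\ell=\ker dC$. The map $d\tau^s$ is the identity on the first line by equivariance. On $\ell$ it is conjugation by $e^{is\theta}$, that is, multiplication by $e^{2is\theta}$. It fixes the variations of all the other generators. The line $\ell$ embeds in $V$, and the two eigenspaces of $d\tau^s$ in $V$ are orthogonal since $\tau^s$ preserves $q$.

To find the sign, vary $X_k=\exp(\theta_kx_k)$, where $x_k\in S^2$, along a curve tangent to $\ell$ on which $C$ stays in $T$. Then $C=e^{i(\theta+q)}$ and
\[
\cos(\theta+q)=\cos\theta+\sin\theta_1\sin\theta_2\,(1-\cos\psi),
\]
where $\psi$ is the angle between $x_1$ and $x_2$. This angle is non-zero to first order, because $\ell$ is not the line of conjugations. Hence $\theta q$ has the sign of $-\theta_1\theta_2$.
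\end{proof}

\begin{lemma}\label{L:when}
The subspaces $\Lambda_0$ and $\Lambda_1^s=d\tau^s(\Lambda_1)$ are transverse for all $s\in[0,1]$ if $r_\ep>0$. If $r_\ep<0$, transversality fails for exactly one $s\in(0,1)$.
\end{lemma}

\begin{proof}
Let $D(s)$ be the determinant of the composite $\Lambda_1\to V\to V/\Lambda_0$, where the first map is $d\tau^s$, with respect to fixed bases. Put
\[
y(s)=e^{-is\theta}\,D(s)/D(0).
\]
Split $V$ into orthogonal definite subspaces, one of which contains $\ell$, and view $\Lambda_0$ and $\Lambda_1$ as graphs of isometries into that subspace. Then $D(s)$ is a constant multiple of $\det(1-G_sG)$, where $G$ is a unitary matrix and $G_s=\operatorname{diag}(e^{2is\theta},1,\dots,1)$. Any unitary matrix $G'$ satisfies $\det(1-G')=\det(-G')\,\overline{\det(1-G')}$, so $y$ is real. Being a combination of $e^{\pm is\theta}$ with $y(0)=1$, it has the form
\[
y(s)=\cos s\theta+\nu\sin s\theta,\qquad\nu\in\R.
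\]
Since $|\theta|<\pi$, this function has at most one zero in $[0,1]$, and it has one precisely when $y(1)<0$.

It remains to compare $y(k)$ with $x_k=\nabla_{L_k}(t)/\nabla_{L_0}(t)$ for $k\in\Z$. The twisted cohomology of $S-L$ and of $U_0-L$ and $U_1-L$ is concentrated in degree one. The Mayer--Vietoris formula for torsion and (a) therefore give $|x_k|=|y(k)|$. By (b),
\[
x_1+x_{-1}=2\cos\theta=y(1)+y(-1).
\]
Divide the identity $x_1^2-x_{-1}^2=y(1)^2-y(-1)^2$ by this non-zero number. We find that $x_1=y(1)$. Since $x_1=r_\ep^{\pm1}$, the lemma follows.
\end{proof}

\subsection{Bifurcation at an abelian representation}
The intersections $\w R_0\cap\tau^s\w R_1$, $0\le s\le1$, give after perturbation an oriented cobordism between the points counted by $h(L_0)$ and those counted by $h(L_1)$. By Lemma \ref{L:compact}, its only other ends are at the pairs $(s_0,\rho_\ep)$ where $\Lambda_0\cap\Lambda_1^{s_0}\ne0$.

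\begin{proposition}\label{P:wall}
Near such a pair, the irreducible intersection points form a single transversely cut out arc which issues from $(s_0,\rho_\ep)$. This end contributes $-\kappa\,\ep_a\ep_b$ to $h(L_1)-h(L_0)$.
\end{proposition}

\begin{proof}
A vector of $\Lambda_0\cap\Lambda_1^{s_0}$ lying in $\ell^\perp$ belongs to $\Lambda_0\cap\Lambda_1=0$. Hence the intersection is spanned by one vector $e$, whose component $e_\ell$ in $\ell$ is non-zero.

We have to solve the equation $\Phi_s=0$, where $\Phi_s=p\circ\tau^s$ on $R_1'$ as in \eqref{E:Phi}. The derivative of $\Phi_{s_0}$ at $\rho$ has kernel $\C e$, and $w\mapsto\langle w,e\rangle$ identifies its cokernel with $\C$. Solve for all the other variables by the implicit function theorem. What remains is a $T$-equivariant equation in one complex variable $z$. It has the form
\[
z\,f(s,|z|^2)=0
\]
for a smooth complex valued function $f$. By Lemma \ref{L:linear},
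\begin{equation}\label{E:f}
f(s_0,0)=0,\qquad\frac{\p f}{\p s}(s_0,0)=2i\theta\,\langle e_\ell,e_\ell\rangle.
\end{equation}

This complex equation amounts to a real one. Indeed, $q$ vanishes on $R_0$, so $q(w)=\xi_w(p(w))$ for a smooth equivariant family of real linear functionals $\xi_w$, which agree with $dq$ along $R_0$. At the point with coordinates $(s,z)$, the restriction of $\xi$ to the cokernel is $w\mapsto2\Re(w\,\overline{zu})$, where $u=u(s,|z|^2)$ and $u(s_0,0)=1$. Since $q$ vanishes on $\tau^sR_1$ as well, $\Re(f\bar u)=0$. Thus
\[
f=iu\,\gamma
\]
for a real function $\gamma(s,r)$ of $s$ and $r=|z|^2$. By \eqref{E:f} and Lemma \ref{L:linear}, the derivative $\gamma_s(s_0,0)$ is non-zero and has sign $-\ep_a\ep_b$. The irreducible solutions modulo $T$ are the zeros of $\gamma$ with $r>0$, and they form an arc as claimed.

To orient the arc, consider the isomorphism of Section \ref{S:orient} at one of its points, with $z>0$ small. The variables which were eliminated contribute a block close to the sum of the positive isomorphism of real parts and a complex linear isomorphism. The two directions in $\su(2)$ orthogonal to $T$ contribute another block close to a complex linear isomorphism. Both blocks are positive. The remaining block is a real linear map $\C\to\C$. It sends the radial vector $1$ to a positive multiple of $iu\gamma_r$. The vector $i$ is tangent to the $T$-orbit, and it is sent to a vector on which $dq$ has sign $\kappa$, which we may take to be $\kappa u$. The determinant of this block has the sign of $-\kappa\gamma_r$.

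The arc is therefore oriented as the zero set of $\gamma$, by the rule which counts a simple zero of $\gamma(s,\cdot)$ with sign $-\kappa\sgn\gamma_r$. When $s$ increases through $s_0$, such a count changes at the boundary $r=0$ by $\kappa\sgn\gamma_s=-\kappa\,\ep_a\ep_b$.
\end{proof}

\subsection{The crossing change formula}\label{S:change}

\begin{proposition}\label{P:crossing}
For one of the two choices of $\kappa$, which we adopt from now on, every crossing change in $S^3$ satisfies
\[
h(L_+,\alpha)-h(L_-,\alpha)\;=\;-\sum_{\ep\in\E}\ep_a\ep_b\,[r_\ep<0]\;=\;\frac12\sum_{\ep\in\E}\big(\sigma_{L_+}(\omega^\ep)-\sigma_{L_-}(\omega^\ep)\big),
\]
provided $\alpha$ is admissible for $L_\pm$ and satisfies \eqref{E:generic}.
\end{proposition}

\begin{proof}
The flow is the identity on real parts at $\rho_\ep$ and is complex linear on complex parts, so it carries the orientation rule for $L_0$ to that for $L_1$. The first equality now follows from Lemma \ref{L:when} and Proposition \ref{P:wall}, if we take $\kappa=1$ when $L_1=L_+$ and $\kappa=-1$ when $L_1=L_-$. The second follows from Lemma \ref{L:sig}, because $\sum_{\ep\in\E}\ep_a\ep_b=0$ when $a\ne b$.
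\end{proof}

\subsection{Links in $S^3$}
Unlinking $L$ completely would take us to a link for which no $\alpha$ is admissible. We stop instead at a \emph{key chain}, which consists of an unknot $K_1$ and $m-1$ of its meridians, with arbitrary orientations.

\begin{lemma}\label{L:path}
Any link in $S^3$ with $\nabla_L\ne0$ can be turned into a key chain by crossing changes so that all the intermediate links have $\nabla\ne0$.
\end{lemma}

\begin{proof}
By (c) and induction, $\nabla_L\ne0$ whenever $\lk(K_1,K_j)\ne0$ for all $j>1$. This includes the case of knots.

By (b), a twist family has $\nabla_{L_k}=P\cdot(t_at_b)^k+Q\cdot(t_at_b)^{-k}$ for rational functions $P$ and $Q$. If $\nabla_{L_0}\ne0$, then $\nabla_{L_k}$ vanishes for at most one $k$. We can thus add arbitrarily many twists of a suitable sign without meeting a link with $\nabla=0$. Doing this between $K_1$ and each $K_j$ in turn, we reach a link $L'$ in which all the numbers $\lk(K_1,K_j)$ are non-zero.

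Choose crossing changes, supported in disjoint balls, which turn $L'$ into the key chain whose linking numbers $\lk(K_1,K_j)$ have the same signs. Away from these balls, first add enough twists between $K_1$ and each $K_j$ to make $|\lk(K_1,K_j)|$ exceed the number of balls. Then perform the crossing changes, and finally remove the added twists. No $\lk(K_1,K_j)$ vanishes along the way.
\end{proof}

\begin{proposition}\label{P:sphere}
Theorem 2 holds when $Y=S^3$.
\end{proposition}

\begin{proof}
In the group of a key chain, $\mu_1$ is central. Its image is not central in $SU(2)$, so every representation is abelian and $h=0$. A key chain has a contractible C-complex, so its signature vanishes as well.

Now let $\alpha$ be admissible for $L$, and choose a sequence of links as in Lemma \ref{L:path}. Both sides of the formula are locally constant and invariant under $\alpha_j\mapsto\pi-\alpha_j$. We may therefore assume that $\alpha$ is admissible for every link in the sequence and satisfies \eqref{E:generic} for all $a$ and $b$. Proposition \ref{P:crossing} completes the proof.
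\end{proof}

\subsection{The difference cycle}\label{S:diff}
Let $Y$ be any homology sphere. Let $F\subset Y$ be a compact connected oriented surface with one boundary circle, disjoint from a C-complex $\Sigma$ of $L$. Denote by $Y'$ the result of $\pm1$ surgery on $\p F$. Curves near $\Sigma$ do not link $\p F$, so $\Sigma$ has the same matrices $A^\eta$ in $Y$ and in $Y'$.

\begin{proposition}\label{P:surgery}
If $\alpha$ is admissible for $(Y,L)$ then it is admissible for $(Y',L)$, and
\[
h(Y',L,\alpha)-h(Y,L,\alpha)=2^m\,\big(h(Y',\varnothing)-h(Y,\varnothing)\big).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{L:surface}, we may assume that $F\subset S^\sharp$. The surgery replaces $R_1$ by $\tau^{\pm1}R_1$, with $\tau$ as in Section \ref{S:flow}. The two signs are treated alike, and we consider $\tau$. Now $C$ is a product of commutators, and it may equal $-1$. Choose a smooth function $\zeta$ on $[0,\pi]$ which equals one on $[0,\pi/2]$ and zero near $\pi$. Write $C=\exp(\phi x)$ with $\phi\in[0,\pi]$ and $x\in S^2$, and let $\tau_s$ conjugate the generators of $\pi_1(F)$ by
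\[
\exp\big((1-s\,\zeta(\phi))\,\phi\,x\big),\qquad0\le s\le1.
\]
These are equivariant diffeomorphisms preserving $\p$. We have $\tau_0=\tau$, while $\tau_1$ is the identity outside of the compact set $B=\{\phi\ge\pi/2\}$.

Each $\tau_s$ fixes all reducible representations. Curves on $F$ miss every $\Sigma_j$, so they are null-homologous in $Y-L$ and $\rho_\ep$ is trivial on them. Hence $d\tau_s$ is the identity at $\rho_\ep$. This shows that $\alpha$ is admissible for $(Y',L)$, that the orientation rules agree, and that Lemma \ref{L:compact} applies to the isotopy. Consequently,
\[
h(Y',L,\alpha)-h(Y,L,\alpha)=\langle\,\w R_0,\,\delta\,\rangle,\qquad\delta=\tau_1\w R_1-\w R_1.
\]
The \emph{difference cycle} $\delta$ is carried by the image of $B$ in $\w R$. This image is compact, because representations in $B$ are irreducible on $\pi_1(F)$.

We now shrink the angles. For $v\in[0,1]$, let $R^\sharp(v)$ consist of the representations of $\pi_1(S^\sharp)$ together with a unit vector $x\in S^2$ at each puncture, such that the holonomy around a puncture of $K_j$ is $\exp(v\alpha_jx)$. Define $R_k(v)$ in the same way, with one unit vector for each arc, transported to its two ends by the holonomy. These spaces form smooth families over the closed interval $[0,1]$. On the open set $\{C\ne1\}\supset B$, conjugation acts freely modulo $\pm1$ and $1$ is a regular value of $\p$, for every $v$; the generators of $\pi_1(F)$ alone guarantee this. Therefore $\langle\w R_0,\delta\rangle$ is defined for all $v\in[0,1]$ and is independent of $v$.

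At $v=0$, the holonomy around the punctures is trivial. Forgetting the unit vectors makes our open part of $\w R$ a bundle with fiber $(S^2)^{2n}$ over the corresponding space for the empty link. Similarly, $\w R_0$ and $\delta$ are bundles with fiber $(S^2)^n$ over their counterparts for the empty link. The intersection number is the product of the one in the base, which is $h(Y',\varnothing)-h(Y,\varnothing)$, and the one in the fiber.

Since $SU(2)$ is connected, the latter can be computed with all the holonomies trivial. The two copies of $(S^2)^n$ are then given by identifying the vectors at the two ends of each arc of $U_0\cap L$, respectively of $U_1\cap L$. The intersection problem splits into one for each component of $L$, and each of these reduces to the self-intersection of the diagonal in $S^2\times S^2$. It gives $\chi(S^2)=2$, with positive sign because the rule of Section \ref{S:orient} counts the $T$-fixed points positively. The intersection number in the fiber is thus $2^m$.
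\end{proof}

\subsection{Proof of Theorem 2}\label{S:proof}
Every homology sphere is obtained from $S^3$ by $\pm1$ surgery on a boundary link \cite{AM, Matveev}. The dual link is a boundary link in $Y$, and $\pm1$ surgery on it returns $S^3$. Let $F_1,\dots,F_N$ be disjoint Seifert surfaces for its components. Both $\bigcup F_l$ and a C-complex $\Sigma$ of $L$ collapse onto graphs, so after an isotopy the $F_l$ are disjoint from $\Sigma$.

Perform the surgeries one at a time. They turn $L$ into a link in $S^3$ with the same matrices $A^\eta$. Propositions \ref{P:sphere} and \ref{P:surgery}, together with \eqref{E:casson}, give
\[
h(Y,L,\alpha)=2^{m+1}\kappa_0\,\lambda(Y)+\frac12\sum_{\ep\in\E}\sigma_L(\omega^\ep).
\]

To find $\kappa_0$, let $Y$ be $(-1)$-surgery on the left-handed trefoil, let $L$ be the core of the surgery, and take $\alpha=\pi/2$. Then $\lambda(Y)=-1$ and $\sigma_L(-1)=2$, so that $h=1-4\kappa_0$. The irreducible representations of the trefoil group form a regular arc, parametrized by the angle $\phi\in(\pi/6,5\pi/6)$ of the image of the meridian $\mu$ of the trefoil \cite{Klassen}. On this arc, the meridian of $L$ is sent to $-\rho(\mu)^{\pm5}$. It is trace-free for $\phi=3\pi/10$, $\pi/2$ and $7\pi/10$, and these three points are transverse. Hence $|h|\le3$, which forces $\kappa_0=1$. \qed

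\begin{example}
The Whitehead link has linking number zero. Its Alexander polynomial is $(\omega_1-1)(\omega_2-1)$, so every $\alpha$ is admissible, and its signature is identically $1$ or identically $-1$. Theorem 2 gives $h=\pm1$ for all $\alpha\in(0,\pi)^2$.
\end{example}


\section{Deforming abelian representations}
In this section we prove Theorem 3, by running the preceding argument near one abelian representation at a time.

\subsection{The flux}
Fix $\ep$ and a path $\alpha(v)$, $0\le v\le1$, in $(0,\pi/2)^m$ with admissible endpoints. Let $\mathcal N$ be a small closed invariant tubular neighborhood of the family of orbits of $\rho_\ep$. We require that it contain no other reducible point of $R_0\cap R_1$, and no irreducible one when $v=0$ or $v=1$.

The intersections $\w R_0\cap\w R_1$ along the path meet $\p\mathcal N$ in a compact set. After a perturbation, they form an oriented $1$-manifold near $\p\mathcal N$. Define the \emph{flux} $b(Y,L)$ to be the algebraic number of times it leaves $\mathcal N$. This number does not depend on $\mathcal N$, since the $1$-manifold has no ends between two such neighborhoods. It does not depend on the bridge splitting, by the argument of Section \ref{S:inv}.

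The flux is defined in the same way for paths of deformations which include the isotopies $\tau^s$ or $\tau_s$. It is additive under concatenation. It vanishes for a loop which bounds a square of parameters, because over the square the intersection with $\p\mathcal N$ is a compact cobordism.

\begin{proposition}\label{P:flux}
Let $\omega(v)$ be the point $\omega^\ep$ corresponding to $\alpha(v)$. Then
\[
b(Y,L)=\frac12\,\big(\sigma_L(\omega(1))-\sigma_L(\omega(0))\big).
\]
\end{proposition}

\begin{proof}
Suppose first that $Y=S^3$, and choose a sequence of crossing changes as in Lemma \ref{L:path}. Neither side is affected by moving the endpoints of the path slightly. We may thus assume that they are admissible for all the links in the sequence and satisfy \eqref{E:generic}.

For a single crossing change, the flow $\tau^s$ is defined for all $\alpha\in(0,\pi/2)^m$, and we obtain a square of parameters $(s,v)$. Two of its sides have flux $b(L_-)$ and $b(L_+)$. On the sides $v=0$ and $v=1$, traversed from $L_-$ to $L_+$, the flux comes from the arc of Proposition \ref{P:wall}. It equals
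\[
-\ep_a\ep_b\,[r_\ep<0]=\tfrac12\big(\sigma_{L_+}(\omega(v))-\sigma_{L_-}(\omega(v))-c_\ep\big)
\]
by Lemmas \ref{L:when} and \ref{L:sig}. The total flux around the square is zero, and $c_\ep$ does not depend on $v$. Hence the proposition holds for $L_+$ if and only if it holds for $L_-$. For a key chain, both sides vanish.

For general $Y$, use the surgeries of Section \ref{S:proof} and the isotopies $\tau_s$ of Section \ref{S:diff}. The sides $v=0$ and $v=1$ of the resulting square have zero flux, because $\rho_\ep$ stays isolated there. Since $\tau_1$ is the identity near $\rho_\ep$, we conclude that $b(Y',L)=b(Y,L)$. The signature is unchanged as well.
\end{proof}

\subsection{Proof of Theorem 3}
After multiplying $\rho$ by a character with values in $\{\pm1\}$ and conjugating, we may assume that $\rho=\rho_\ep$ for some $\alpha\in(0,\pi/2)^m$ and $\ep\in\E$. Suppose that some invariant neighborhood of $\rho$ in the space of all $SU(2)$ representations of $\pi_1(Y-L)$ contains no irreducible ones. Then the flux vanishes for every path sufficiently close to $\alpha$. By hypothesis, there is such a path at whose endpoints $\Delta_L$ is non-zero and $\sigma_L$ takes different values. After a small perturbation, its endpoints are admissible. This contradicts Proposition \ref{P:flux}. \qed


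\end{document}
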